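\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Fbar}{\overline{\bf F}_p}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}

\title{Rational curves in multiples of a polarization\\ on supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that every polarized K3 surface contains infinitely many integral rational curves in multiples of the polarization. We prove this for all supersingular K3 surfaces in characteristic $p\geq 13$ which cannot be defined over a finite field. The curves are immersed and their number grows exponentially. In characteristic 3 such a surface has an immersed rational curve in a multiple of every polarization if and only if its Artin invariant is at least 7. The curves are obtained by smoothing trees whose components lie on different flops of one family.
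\end{abstract}

\section{Introduction}

Let $X$ be a K3 surface over an algebraically closed field of odd characteristic $p$. We say that $X$ is supersingular if its Picard number is 22. Its Picard lattice then has discriminant group $(\Z/p\Z)^{2\sigma}$, where $1\leq\sigma\leq 10$ is the Artin invariant \cite{A}. These surfaces depend on $\sigma-1$ moduli, and the only one with $\sigma=1$ is defined over a finite field \cite{O1}, \cite{O2}. By a rational curve we always mean an integral curve with normalization $\PP^1$. We call it immersed if the map $\PP^1\to X$ is unramified.

In the paper \cite{KK}, Katsura and Kond\=o studied 112 smooth rational curves on the surface with $p=3$ and $\sigma=1$, both as walls of a chamber and as sections, fiber components and the cuspidal curve of a quasi-elliptic fibration. The classes of smooth rational curves are determined by the Picard lattice. Much less is known about the classes of singular ones. The basic conjecture is that for every ample class $H$ on a K3 surface there are infinitely many rational curves linearly equivalent to multiples of $H$ (\cite{H}, Chapter 13, Conjecture 0.2).

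Bogomolov, Hassett and Tschinkel \cite{BHT} introduced the method of specializing to a surface of larger Picard number and smoothing a tree of rational curves found there. Li and Liedtke \cite{LL} used it to find infinitely many rational curves when the Picard number is odd, in characteristic 0 or $p\geq 5$. Chen, Gounelas and Liedtke \cite{CGL1} proved that there are infinitely many on every K3 surface, apart from some isotrivial elliptic ones in characteristics 2 and 3. These theorems do not prescribe the classes when the Picard number exceeds one. For results on prescribed classes on general complex lattice polarized K3 surfaces, see \cite{CGL2}. For supersingular surfaces the method meets two difficulties. The Picard number cannot increase, and the special fibers are covered by rational curves, so that trees on them need not be rigid. Indeed Zou \cite{Z} recently proved that $X$ is unirational if $\sigma\leq 9$. His theorem does not produce curves in a given ample ray, and the curves of a covering family are never immersed.

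In this paper we prove the following (Theorem \ref{main}).

\medskip
\noindent{\it Let $X$ be a supersingular K3 surface which cannot be defined over $\Fbar$, and assume that $(p-1)(\sigma-1)>10$. For every ample class $H$ there is an integer $m>0$ such that $|\ell mH|$ contains at least $2^{\ell}$ immersed rational curves for every $\ell\geq 1$.}
\medskip

\noindent
The inequality is automatic if $p\geq 13$, and it holds for every odd $p$ if $\sigma\geq 7$. In characteristic 3 it is also necessary (Theorem \ref{three}). The obstruction is a quasi-elliptic fibration, such as the one in \cite{KK}. Over $\Fbar$ we only obtain a weaker statement (Corollary \ref{finite}), and the conjecture remains open there. We also do not settle the unirationality of the surfaces with $\sigma=10$.

We specialize $X$ to a surface $Y$ of smaller Artin invariant. The new $(-2)$-classes cut the ample cone of $X$ into infinitely many chambers, and finitely many small chambers surround $H$ (\S\ref{chambers}). Each chamber belongs to a smooth model of $X$ with special fiber $Y$, and the models differ by flops (\S\ref{flops}). On $Y$ we find two smooth rational curves with many transversal intersections (\S\ref{pairs}), and we form trees from copies of them, as in \cite{BHT} and \cite{LL}. The new point is that {\it each component of the tree may be deformed in its own model} (\S\ref{trees}). One curve on $Y$ then contributes a different class in each model, and these classes can be made to add up to a multiple of $H$ (\S\ref{curves}).

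\section{Lattices and chambers}\label{chambers}

A root is a vector of square $-2$, and a root lattice is a negative definite lattice generated by roots. We denote by $U$ the hyperbolic plane. For a lattice $M$ let $\rk_pM$ be the rank of its bilinear form modulo $p$. It does not increase on passing to a sublattice. The $p$-part of the discriminant group of an irreducible root lattice is cyclic. It is trivial except for $A_{np-1}$, and for $E_6$ when $p=3$. Hence a root lattice $M$ satisfies
\begin{equation}\label{rank}
\rk_pM\geq \Bigl(1-\frac1{p-1}\Bigr)\rk M .
\end{equation}

Let $X$ be a supersingular K3 surface and put $\Lambda=\Pic X$, so that $\rk_p\Lambda=22-2\sigma$. We regard the set of rays in the positive cone of $\Lambda\otimes{\bf R}$ as an open Euclidean ball, the Klein model of hyperbolic space. The points of the boundary sphere are called ideal. Let $\cA$ be the ample cone. It is a fundamental chamber of the group $W(\Lambda)$ generated by the reflections in roots.

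In this section we fix an even overlattice $N\supsetneq\Lambda$. Since $N\subset\Lambda^*$, we have $pN\subset\Lambda$ and $N^*/N\cong(\Z/p\Z)^{2\sigma_0}$ with $1\leq\sigma_0\leq 9$. From now on, walls and chambers are those defined by the roots of $N$. They are locally finite in the open ball. Each chamber is contained in $\cA$ or disjoint from it.

\begin{lm}\label{base}
There are a chamber $\cC_0\subset\cA$, an isotropic vector $F\in N$ in its closure, and a simple root $o$ of $\cC_0$ such that $F\cdot o=1$, $o\notin\Lambda$, and the roots of $F^\perp/\Z F$ span a lattice of rank less than $20$.
\end{lm}
\begin{proof}
We first find a decomposition $N=U\oplus M$ in which the roots of $M$ have rank less than 20. Note that $\rk_pM=20-2\sigma_0$. If $\sigma_0\geq 6$, a decomposition exists by \cite{N}, Corollary 1.13.5, and it has this property by (\ref{rank}).

Let $\sigma_0\leq 5$ and $n=19-2\sigma_0$. By \cite{N}, Corollary 1.10.2, there is an even negative definite lattice of rank $2\sigma_0+1$ with discriminant form $q_N\oplus(-q_{D_n})$. Gluing it to $D_n$, we get a lattice $M\supset D_n$ with $q_M=q_N$. Then $U\oplus M\cong N$ by \cite{N}, Corollary 1.13.3. As $n\geq 9$, the root system of $M$ has a component $D_{n'}$ with $n'\geq n$. If its rank were 20, then (\ref{rank}) would give $\rk_pM\geq n'+(20-n')/2>20-2\sigma_0$, which is false.

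Let $F,F'$ be a standard basis of $U$ in the closure of the positive cone. For $w\in M$ the vector $r_w=-(1+w^2/2)F+F'+w$ is a root with $r_w\cdot F=1$, and
$$r_w+r_{-w}-2r_0=-w^2F.$$
Some $w^2$ is prime to $p$. So if all $r_w$ were in $\Lambda$, we would get $F\in\Lambda$, and then $\Lambda=N$. We take $o=r_w\notin\Lambda$.

Now use the hyperbolic plane with basis $F$, $F''=F+o$. A root $aF+bF''+w'$ with $w'\perp F,F''$ satisfies $ab\geq-1$. Its product with $h_s=(1+s)F+F''$ is $a+(1+s)b$. This vanishes for some $s\geq 0$ only if $a=b=0$, or if $s=0$ and the root is $\pm o$. Hence there is a chamber whose closure contains all $h_s$, $s\geq0$. Its closure contains $F$, and $o$ is one of its simple roots. Finally we move this chamber into $\cA$ by $W(\Lambda)$, which preserves both $\Lambda$ and $N$.
\end{proof}

Let $\Gamma$ be the group of isometries of $\Lambda$ which preserve the positive cone and act trivially on $\Lambda^*/\Lambda$. It preserves $N$, and $\Gamma=W(\Lambda)\rtimes G$, where $G$ is the stabilizer of $\cA$. For the standard facts on limit sets used below, see \cite{R}, Chapter 12.

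\begin{lm}\label{limit}
Assume that $(p-1)(\sigma-1)>10$. Then the closure $\overline\cA$ of $\cA$ in the closed ball is the convex hull of the limit set of $G$.
\end{lm}
\begin{proof}
By (\ref{rank}) and the assumption, $\Lambda$ contains no root lattice of rank at least 20. In particular $\overline\cA$ has no vertex in the open ball, so all its extreme points are ideal. It remains to show that each ideal point $e$ of $\overline\cA$ is a limit point of $G$.

Suppose that $e$ is rational. It defines a genus one fibration on $X$ whose reducible fibers give a root lattice of rank less than 20. By the Shioda--Tate formula the Jacobian fibration has a section of infinite order, which acts on $X$ by translation. A power $g$ of this translation lies in $G$, and $g^nx$ tends to $e$ for $x\in\cA$.

Suppose that $e$ is irrational, and fix $x\in\cA$. Since $e$ is not a cusp of the arithmetic group $\Gamma$, it is a conical limit point. Thus there are points $x_n\to e$ on the ray from $x$ to $e$ and elements $\gamma_n\in\Gamma$ such that the hyperbolic distances $d(\gamma_nx,x_n)$ are bounded. Write $\gamma_n=w_ng_n$ with $w_n\in W(\Lambda)$ and $g_n\in G$. Both $g_nx$ and $x_n$ lie in $\cA$, so $d(g_nx,x_n)\leq d(w_ng_nx,x_n)$. Hence $g_nx\to e$.
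\end{proof}

\begin{prop}\label{surround}
Assume that $(p-1)(\sigma-1)>10$, and let $H\in\cA$. There are chambers $\cC_1,\dots,\cC_r\subset\cA$ such that, for any non-zero vectors $z_i\in\overline{\cC}_i$, the class $H$ is an interior point of the cone generated by $z_1,\dots,z_r$ in $\Lambda\otimes{\bf R}$.
\end{prop}
\begin{proof}
The wall $o^\perp$ of Lemma \ref{base} meets $\cA$, because $o\notin\Lambda$. Its $G$-orbit is infinite. Otherwise the limit set of $G$ would lie in $o^\perp$, contrary to Lemma \ref{limit}. Two chambers are separated by only finitely many walls, so $\cA$ contains infinitely many chambers.

Let $Z$ be the set of ideal points all of whose neighborhoods meet infinitely many chambers in $\cA$. It is closed, non-empty and $G$-invariant. The group $G$ is non-elementary by Lemma \ref{limit}, so $Z$ contains its limit set. Hence $H$ is in the interior of the convex hull of finitely many points $e_1,\dots,e_r\in Z$. This remains true when the $e_i$ are moved slightly.

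For $\varepsilon>0$ only finitely many chambers have Euclidean diameter greater than $\varepsilon$. Indeed chambers are convex, and the midpoints of segments of length greater than $\varepsilon$ lie in a compact subset of the open ball. Therefore every neighborhood of $e_i$ contains the closure of a chamber $\cC_i\subset\cA$.
\end{proof}

\section{Transversal pairs of rational curves}\label{pairs}

In this section $Y$ is a supersingular K3 surface with an elliptic fibration $Y\to\PP^1$, a zero section $O$ and a section $P$ of infinite order. We write $nP$ for a multiple in the Mordell--Weil group. Replacing $P$ by a multiple, we assume that it meets the identity component of every fiber and that the translation by $P$ acts trivially on $\Pic Y/p\Pic Y$. For related results on derivatives and tangencies of sections, see Voloch \cite{V} and Ulmer, Urz\'ua \cite{UU}.

\begin{lm}\label{count}
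Let $B\subset Y$ be an integral curve not contained in a fiber, and let $S\subset B$ be finite. There is an infinite sequence of positive integers $n$ along which the intersection number of $nP$ and $B$ outside $S$ tends to infinity.
\end{lm}
\begin{proof}
The total intersection number grows quadratically in $n$, so it suffices to bound the contribution of $S$. Let $b$ be the number of branches of $B$ at the points of $S$, and let $d$ be the degree of $B$ over $\PP^1$. Suppose that two sections meet one branch with multiplicity at least $a$. Writing them locally as graphs over the base, we see that they meet each other with multiplicity at least $a/d$. But the intersection number of $nP$ and $n'P$ depends only on $n-n'$. Hence there is a constant $a$ such that, among $b+1$ consecutive multiples of $P$, at most one meets a given branch with multiplicity at least $a$. For one of these multiples $S$ contributes at most $ab$.
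\end{proof}

\begin{prop}\label{pair}
Let $D\subsetneq Y$ be a closed subset and let $M$ be a positive integer. There are smooth rational curves $C,C'\not\subset D$ which meet transversally at $M$ or more points outside $D$, and such that $[C]\equiv[O]$ modulo $p\Pic Y$.
\end{prop}
\begin{proof}
Every section $nP$ is congruent to $O$. We distinguish two cases.

(i) {\it The Kodaira--Spencer map of the fibration is not zero.} Then the generic fiber is ordinary. Let $B$ be a component of the closure of its points of order $p$.

Let $u\in\PP^1$ be a point with smooth fiber at which the Kodaira--Spencer map does not vanish, and let $Q$ be a section such that $Q(u)$ has order $p$. We claim that $pQ$ meets $O$ transversally over $u$. If not, $Q$ generates a subgroup $\Z/p\Z$ of the elliptic curve $E$ over the first order neighborhood of $u$. The dual of the \'etale isogeny $E\to E'=E/\langle Q\rangle$ is the Frobenius of $E'$. So $E\cong E'^{(p)}$ is a trivial deformation, a contradiction. It also follows that $Q$ meets $B\subset[p]^{-1}(O)$ with multiplicity at most one over $u$.

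Choose $C=n_0P\not\subset D$. Let $S$ consist of $B\cap O$ and the points of $B$ on the singular fibers, on the fibers where the Kodaira--Spencer map vanishes, and on the fibers through $C\cap D$. By Lemma \ref{count} and the claim, $C'=(n_0+pn)P$ has the required properties for a suitable large $n$.

(ii) {\it The Kodaira--Spencer map is zero.} Let $u$ be a coordinate on $\PP^1$. Then $d/du$ lifts to a rational vector field $\theta$ on $Y$ which is regular along the generic fiber and tangent to $O$. It corresponds to an isomorphism of pointed genus one curves over the dual numbers, and hence respects the group law. So the map $Q\mapsto dQ/du-\theta(Q)$, from sections to the Lie algebra of the generic fiber, is additive. Thus all sections $npP$ are tangent to $\theta$. Let ${\mathcal F}\subset T_Y$ be the saturated line bundle generated by $\theta$.

Suppose that all smooth rational curves outside the fibers are tangent to $\mathcal F$. Two different foliations have only finitely many common tangent curves, so every automorphism of $Y$ preserves $\mathcal F$. By Yu \cite{Y}, some automorphism acts on $\Pic Y$ with irreducible characteristic polynomial of degree 22. Hence ${\mathcal F}\cong\cO_Y$. This is impossible, because a K3 surface has no non-zero vector field \cite{RS1}.

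So some smooth rational curve $C'$ is neither contained in a fiber nor tangent to $\mathcal F$. After a translation by a multiple of $pP$, which preserves $\mathcal F$, we have $C'\not\subset D$. Let $S$ be the finite set of points of $C'$ which lie in $D$, or at which $\mathcal F$ is singular or tangent to $C'$. The sections $npP$ meet $C'$ transversally outside $S$. Applying Lemma \ref{count} to $pP$, we can take $C=npP$.
\end{proof}

\section{Specializations and flops}\label{flops}

Let $X$ be a supersingular K3 surface which cannot be defined over $\Fbar$. The existence of a given number of immersed rational curves in a given class is not affected by extensions of algebraically closed fields, and we make such changes of the ground field freely.

\begin{lm}\label{special}
We may assume that $X$ is the geometric generic fiber of a smooth projective family over $k[[t]]$, with $k$ algebraically closed, that $\Lambda=\Pic X$ is defined over $K=k((t))$, and that the special fiber $Y$ has Artin invariant less than $\sigma$.
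\end{lm}
\begin{proof}
Choose an algebraically closed field of definition of $X$ of least transcendence degree, and an algebraically closed subfield $k$ over which it has transcendence degree one. Then $X$ and $\Lambda$ are defined over the function field of a smooth projective curve $B$ over $k$. Supersingular K3 surfaces have potential good reduction (\cite{RS3} for $p\geq5$, and \cite{BL} for $p=3$). So we may assume that $X$ has good reduction at all points of $B$. The local models are projective, since $\Lambda$ has finite index in the Picard lattice of each fiber.

We obtain a morphism from $B$ to Ogus' period space of characteristic subspaces $\Pi$ of $(p\Lambda^*/p\Lambda)\otimes k$. It is not constant, by the Torelli theorem (\cite{O2}, \cite{BL}). Let $\varphi$ denote Frobenius. Where the Artin invariant equals $\sigma$, the intersection $\Pi\cap\varphi\Pi\cap\dots\cap\varphi^{\sigma-1}\Pi$ is a line $ke$ which determines $\Pi$, and $e\cdot\varphi^\sigma e\neq0$ (\cite{O1}, \S3). So this locus maps injectively to the complement of a projective hypersurface, and it contains no complete curve. Hence the Artin invariant drops at some point of $B$. We complete at this point.
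\end{proof}

A model is a smooth proper scheme $\cX$ over $k[[t]]$ with generic fiber $X_K$. The inverse of the specialization map is an isometric embedding $\iota$ of the Picard lattice of the special fiber into $\Lambda\otimes{\bf Q}$. For the model of Lemma \ref{special} its image is an overlattice $N\supsetneq\Lambda$, to which we apply \S\ref{chambers}. The image of the ample cone of $Y$ is a chamber in $\cA$.

We recall the flop across a wall between this chamber and a neighboring chamber in $\cA$ (\cite{O2}, \S2; see also \cite{LM}, \S4). The wall belongs to a $(-2)$-curve $E\subset Y$. A multiple of a general class of $\Lambda$ on the common face defines a morphism $\cX\to\overline\cX$ contracting only $E$. The scheme $\overline\cX$ is flat over $k[[t]]$, and its special fiber $\overline Y$ is the contraction of $E$. Its singularity is formally $uv=z^2-c(t)^2$ with $c\neq0$. The other small resolution $\cX'\to\overline\cX$ is again a model. We identify its special fiber with $Y$, the minimal resolution of $\overline Y$.

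The two specializations of a class in $\Lambda$ agree outside $E$, and they have opposite degrees on $E$. Hence $\iota'=\iota\circ s_E$, where $s_E$ is the reflection in $E$. So $\cX'$ gives the same lattice $N$ and the neighboring chamber. Since $\cA$ is convex, every chamber in $\cA$ is reached by finitely many flops.

Now let $\cC_0,\dots,\cC_r$ be chambers in $\cA$. We obtain models $\cX^0,\dots,\cX^r$ with special fiber $Y$, and isometries $\iota_i:\Pic Y\to N$ taking the ample cone of $Y$ to $\cC_i$. Let $D\subset Y$ be the union of all the curves flopped on the way. The open subschemes $\cX^i\setminus D$ are identified with one another.

For $n\geq1$ let $\cX^i_n$ be the reduction of $\cX^i$ modulo $t^n$, and consider the multiplicative sheaf $\cG^i_n=1+t\cO_{\cX^i_n}$ on $Y$. It is filtered by the subsheaves $1+t^j\cO_{\cX^i_n}$, with quotients $\cO_Y$. In particular $H^1(Y,\cG_n^i)=0$. For a finite set $\Sigma\subset Y\setminus D$, the local cohomology group $H^2_\Sigma(\cG^i_n)$ is the same for all $i$.

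\begin{lm}\label{kernel}
The kernel of $H^2_\Sigma(\cG^i_n)\to H^2(Y,\cG^i_n)$ does not depend on $i$.
\end{lm}
\begin{proof}
It suffices to consider one flop $\cX\to\overline\cX\leftarrow\cX'$. The singularity of $\overline Y$ is rational, so $H^q(\overline Y,\cO_{\overline Y})=H^q(Y,\cO_Y)$ for all $q$. By the filtration, the pull-back from $\overline\cX$ to either model is an isomorphism on the cohomology of $1+t\cO$ modulo $t^n$. Both contractions are isomorphisms near $\Sigma$. Hence both kernels equal the corresponding kernel for $\overline\cX$.
\end{proof}

\section{Deformation of labelled trees}\label{trees}

We keep the models $\cX^0,\dots,\cX^r$. A labelled tree consists of a connected nodal projective curve $T$ of arithmetic genus 0, a morphism $f:T\to Y$, and a label $i(v)\in\{0,\dots,r\}$ for each component $T_v$. We require that $f$ embeds each $T_v$ as a smooth rational curve not contained in $D$. We also require that each node maps to a point outside $D$ at which the images of its two branches are transversal. Then $f$ is unramified. The class of a union $T'$ of components is
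$$[T']=\sum_{T_v\subset T'}\iota_{i(v)}[f(T_v)]\in N .$$

Let $T^i\subset T$ be the open set obtained by removing the points of $f^{-1}(D)$ on components with label different from $i$. These sets cover $T$, and two of them intersect in $f^{-1}(Y\setminus D)$. A deformation of the labelled tree modulo $t^n$ is a flat deformation $T_n$ of $T$ over $k[t]/t^n$, together with morphisms $T_n|_{T^i}\to\cX^i_n$ which extend $f$ and agree on the intersections.

The following is a form of the semiregularity principle of Bloch \cite{B}. For a single model it is well known (see \cite{H}, Chapter 13, and \cite{CGL1}).

\begin{prop}\label{deform}
Assume that for each $i$ the union of the components with label $i$ has its class in $\Lambda$. Then every deformation modulo $t^n$ extends to a deformation modulo $t^{n+1}$.
\end{prop}
\begin{proof}
The cotangent complex of $f$ is ${\mathcal N}^\vee[1]$ for a line bundle $\mathcal N$, and ${\mathcal N}\cong\omega_T$ by adjunction. Hence extensions exist locally on $T$, have no automorphisms, and form a torsor under $\mathcal N$. This is a local statement, so it is not affected by the labels.

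Choose a smooth point $y\in T$ such that $f(y)$ is neither in $D$ nor the image of a node. We have $H^1(T,\omega_T(y))=0$. Hence there is an extension $f'$ over $T\setminus\{y\}$ which differs from an extension $f''$ defined near $y$ by a section of $\mathcal N$ with at most a simple pole at $y$. We must show that there is no pole.

Let $\Sigma$ consist of $f(y)$ and the images of the nodes. The restriction of $f'$ to the open set $T_v\setminus f^{-1}(\Sigma)$ is a closed immersion into $\cX^{i(v)}_{n+1}\setminus\Sigma$. Its image is a relative Cartier divisor $\cD_v$. By assumption there is a line bundle ${\mathcal L}_i$ on $\cX^i$ whose restriction to $Y$ is $\cO_Y(\sum_{i(v)=i}f(T_v))$. The line bundle
$$\cO\Bigl(\sum_{i(v)=i}\cD_v\Bigr)\otimes{\mathcal L}_i^{-1}$$
on $\cX^i_{n+1}\setminus\Sigma$ is trivialized modulo $t$, so it defines a class $\mu_i\in H^1(Y\setminus\Sigma,\cG^i_{n+1})$. The coboundary $\partial\mu_i\in H^2_\Sigma(\cG^i_{n+1})$ lies in the kernel of Lemma \ref{kernel}. Therefore $\mu=\sum_i\partial\mu_i$ maps to zero in $H^2(Y,\cG^0_{n+1})$.

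We compute the component $\mu_x$ at a point $x\in\Sigma$. Near $x$ all the models coincide and all ${\mathcal L}_i$ are trivial. So $\mu_x$ is the class of the divisor $\sum_v\cD_v$ on a punctured neighborhood of $x$. It vanishes if this divisor extends across $x$ as a relative Cartier divisor.

If $x\neq f(y)$, then $f'$ is defined at all points over $x$. Near $x$ the sheaf $f'_*\cO$ is flat over $k[t]/t^{n+1}$, and its reduction is Cohen--Macaulay of dimension one. It is therefore presented by a square matrix, whose determinant extends the divisor. Thus $\mu_x=0$.

At $x=f(y)$ all the $\cD_v$ extend, except possibly that of the component containing $y$. Let $h$ be a local equation of the image of $f''$, and choose $s$ so that $h,s$ give local coordinates on $Y$ at $x$. On $s\neq0$ the remaining divisor has an equation $h+t^n\nu/s$, with $\nu\in\cO_{Y,x}$. Hence $\mu$ is represented by the cocycle $1+t^n\nu/(hs)$.

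The map $H^2(Y,\cO_Y)\to H^2(Y,\cG^0_{n+1})$ induced by $a\mapsto1+t^na$ is injective, because $H^1(Y,\cG^0_n)=0$. So the class of $\nu/(hs)$ in $H^2_x(\cO_Y)$ maps to zero in $H^2(Y,\cO_Y)$. Its residue against a non-zero 2-form on $Y$ is $\nu(x)$ times a non-zero constant. Therefore $\nu(x)=0$, and there is no pole.
\end{proof}

We call a labelled tree admissible if it satisfies the assumption of Proposition \ref{deform} and if, for every node, the two parts into which the node divides $T$ have classes outside $\Lambda$.

\begin{prop}\label{smooth}
An admissible tree $T$ gives an immersed rational curve on $X$ of class $[T]$. This curve determines $f:T\to Y$ up to isomorphism.
\end{prop}
\begin{proof}
Proposition \ref{deform} gives a formal deformation. The formal curve is the completion of a projective curve $\cT$ over $k[[t]]$. We pass to rigid analytic generic fibers. All the models have generic fiber $X_K$, so the morphisms defined over the $T^i$ glue. By GAGA we get a morphism $g:\cT_K\to X_K$. It is unramified because $f$ is.

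Let $x\in\Lambda$. The corresponding line bundles on the $\cX^i$ agree outside $D$. Hence their pull-backs glue to a line bundle on $\cT$, with generic fiber $g^*x$ and with degree $x\cdot\iota_{i(v)}[f(T_v)]$ on $T_v$. Thus $g_*[\cT_K]\cdot x=[T]\cdot x$. Since $\Lambda$ has finite index in $N$, we get $g_*[\cT_K]=[T]$.

Suppose that a node of $T$ is not smoothed in $\cT$. Then it divides $\cT$ into two flat families. The same computation shows that the class of each part of $T$ is the class of a curve on $X$, and so lies in $\Lambda$. This contradicts admissibility. Therefore $\cT_K$ is smooth of genus 0. As $\PP^1$ has no non-trivial connected unramified cover, $g$ is the normalization of its image.

Finally, consider the valuations of the function field of $\cT_K$ which extend that of $K$ and have transcendental residue field. Those given by the components $T_v$ have as center on $\cX^0$ the generic point of $f(T_v)$, which is not in $D$. Any other is centered at a closed point of $\cT$, hence at a closed point of some $\cX^i$. Its center on $\cX^0$ is then a closed point or lies in $D$. So the image curve determines the valuations given by the $T_v$. These determine the model $\cT$ and the map $f$.
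\end{proof}

\section{Rational curves in multiples of a polarization}\label{curves}

Let $X$ be as in \S\ref{flops}, assume that $(p-1)(\sigma-1)>10$, and let $H$ be an ample class. We take $\cC_0$ from Lemma \ref{base} and $\cC_1,\dots,\cC_r$ from Proposition \ref{surround}, and we form the models $\cX^i$ and the set $D$.

The class $\iota_0^{-1}(F)$ defines a genus one fibration on $Y$, with a section $O$ of class $\iota_0^{-1}(o)$. Its Mordell--Weil rank is positive by Lemma \ref{base}, and in particular it is not quasi-elliptic. Let $C,C'$ be given by Proposition \ref{pair} with $M=6p$. We denote by $c_i,c_i'$ the images of $\iota_i[C],\iota_i[C']$ in the ${\bf F}_p$-vector space $N/\Lambda$. Since $\iota_0[C]\equiv o$ modulo $pN$, we have $c_0\neq0$.

We describe trees by their dual graphs. The vertices are labelled copies of $C$ and $C'$, and each edge joins a copy of $C$ to a copy of $C'$. The weight of a set of vertices is its class in $N/\Lambda$. A branch of a rooted tree is the part separated from the root by an edge.

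\begin{lm}\label{cluster}
For each $i$ there is a rooted tree $B_i$ of weight $0$, with all labels equal to $i$ and with a copy of $C$ as root, all of whose branches have non-zero weight. It has at most $2p$ copies of $C$ and at most $p$ copies of $C'$. There is a tree $B_i'$ with the same properties, with $C$ and $C'$ exchanged.
\end{lm}
\begin{proof}
If $c_i=0$, take the root alone. Otherwise choose $j\in\{1,2\}$ with $c_i'+jc_i\neq0$, and $1\leq a<p$ with $ja\equiv-1$ modulo $p$. Attach to the root $a$ copies of $C'$, each carrying $j$ copies of $C$. If $c_i'\neq0$, attach $p-a$ further copies of $C'$ to the root. The construction of $B_i'$ is symmetric.
\end{proof}

Put $z_i=[B_i]+[B_i']\in\Lambda$. We have $z_i=\iota_i(\alpha[C]+\beta[C'])$ with $1\leq\alpha,\beta\leq3p$. Since $C\cdot C'\geq6p$, the divisor $\alpha C+\beta C'$ is nef, and so $z_i\in\overline\cC_i$. By Proposition \ref{surround}, the classes $z_1,\dots,z_r$ generate a subgroup of some finite index $e$ in $\Lambda$, and $m_0H=\sum_{i=1}^ra_iz_i$ with positive integers $m_0,a_i$. Write $e(z_0+p\,\iota_0[C])=\sum_{i=1}^rb_iz_i$ with $b_i\in\Z$. For large $\ell$ we then have
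\begin{equation}\label{sum}
\ell m_0H=ep\,\iota_0[C]+\sum_{i=0}^rn_iz_i,\qquad n_0=e,\quad n_i=\ell a_i-b_i>0\quad(i\geq1).
\end{equation}

Let $n=\sum n_i$. Take $n_i$ copies of the pair $(B_i,B_i')$ for each $i$, and arrange these pairs in a row beginning with one of label 0. Join their roots successively to form a path $v_1,\dots,v_{2n}$. The odd vertices of this path are copies of $C$ and the even ones are copies of $C'$. We modify the resulting tree as follows, where each new vertex is a copy of $C$ with label 0.

(a) Detach the branches of $B_0$ from $v_1$ and attach them to $v_3$.

(b) Attach one new vertex to $v_2$, and $p-1$ new vertices to $v_{2n}$.

(c) Attach $p$ new vertices to each of $e-1$ other even vertices of the path.

\noindent
By (\ref{sum}) the class of this tree is $\ell m_0H$. For each $i$ the vertices with label $i$ have total weight 0. An edge outside the path cuts off a part of non-zero weight, by Lemma \ref{cluster} and because $c_0\neq0$. The branches moved in (a) have total weight $-c_0$. So the part containing $v_1$ has weight $2c_0$ if we cut at $v_2v_3$, and weight $c_0$ if we cut at any other edge of the path. These weights are non-zero, since $p$ is odd.

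To obtain a labelled tree we assign to each edge one of the $6p$ transversal points of $C\cap C'$, so that edges with a common vertex receive different points. We reserve four points $x_1,\dots,x_4$ for the path. The odd edges of the path receive $x_1$ or $x_2$, and the even edges receive $x_3$ or $x_4$. Each vertex lies on at most $2p$ other edges, so the remaining points suffice for them.

In this way we get $2^{2n-1}$ admissible trees. Each has at most $7pn$ vertices, and a path in a tree is determined by its ends. Hence they give at least $2^{2n-1}/(7pn)^2$ non-isomorphic maps $T\to Y$. As $n\geq\ell$ for large $\ell$, this number is then at least $2^\ell$. We apply Proposition \ref{smooth} and take for $m$ a large multiple of $m_0$. This proves the following theorem.

\begin{thm}\label{main}
Let $X$ be a supersingular K3 surface with Artin invariant $\sigma$ over an algebraically closed field of odd characteristic $p$. Assume that $X$ cannot be defined over $\Fbar$ and that $(p-1)(\sigma-1)>10$. For every ample class $H$ there is an integer $m>0$ such that $|\ell mH|$ contains at least $2^\ell$ immersed rational curves for every $\ell\geq1$.
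\end{thm}

The first assumption implies $\sigma\geq2$, and hence implies the second when $p\geq13$.

\begin{cor}\label{finite}
Let $p\geq13$, and let $d$ and $M$ be positive integers. With finitely many exceptions, every polarized supersingular K3 surface $(X,H)$ of degree $d$ over $\Fbar$ contains at least $M$ immersed rational curves in multiples of $H$.
\end{cor}
\begin{proof}
Take a quasi-compact \'etale atlas of the moduli stack of polarized K3 surfaces of degree $d$. Suppose that the closure of the set of exceptional points has a component of positive dimension. Its geometric generic fiber cannot be defined over $\Fbar$. This fiber is supersingular, because infinite height is a closed condition and the Picard number is constant in connected families of infinite height \cite{A}. By Theorem \ref{main} it has $M$ curves as required. They spread out over a dense open subset of the component, a contradiction.
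\end{proof}

\section{The case of characteristic 3}

\begin{lm}\label{quasi}
Let $X$ be a K3 surface with a quasi-elliptic fibration $\pi:X\to\PP^1$. Then there is an ample class no multiple of which contains an immersed rational curve.
\end{lm}
\begin{proof}
Let $F$ be the class of a fiber, and let $A\subset\Omega^1_X\cong T_X$ be the saturation of $\pi^*\Omega^1_{\PP^1}$. The differential of $\pi$ vanishes along the cuspidal curve, so $A\cdot F>0$. Adding a large multiple of $F$ to an ample class, we get an ample class $H$ with $A\cdot H\geq3$.

Let $f:\PP^1\to X$ be unramified. Then $f^*T_X$ is an extension of $\cO(-2)$ by $\cO(2)$. The map $A\to T_X$ vanishes at only finitely many points, so $f^*A\to f^*T_X$ is not zero. Hence $\deg f^*A\leq2$, and the class of the image of $f$ is not a multiple of $H$.
\end{proof}

\begin{remark}
Let $X$ be the Fermat quartic in characteristic 3, with hyperplane class $h$, and let $l$ be one of its 112 lines. By \cite{KK}, \S3, the class $F=h-l$ defines a quasi-elliptic fibration with cuspidal curve $l$. So $A-(l-2F)$ is effective, and the ample class $H=4h-3l$ satisfies $A\cdot H\geq4$. No multiple of $4h-3l$ contains an immersed rational curve.
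\end{remark}

In characteristic 3 every supersingular K3 surface with $\sigma\leq6$ has a quasi-elliptic fibration (\cite{RS2}, \S5), while the inequality in Theorem \ref{main} reads $\sigma\geq7$. Combining Theorem \ref{main} with Lemma \ref{quasi}, we obtain the following.

\begin{thm}\label{three}
Let $X$ be a supersingular K3 surface in characteristic $3$ which cannot be defined over $\overline{\bf F}_3$. Every ample class on $X$ has a multiple containing an immersed rational curve if and only if the Artin invariant of $X$ is at least $7$.
\end{thm}

\end{document}
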